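\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Signatures of positive braids beyond one-quarter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the signature of a nontrivial positive braid link exceeds two-sevenths of its first Betti number. This improves the slope of one-quarter due to Greene and Liechti. For braids on a fixed number of strands, we obtain the asymptotic slope one-third.
\end{abstract}

\maketitle

\section{Introduction}

The signature~$\sigma(L)$ of an oriented link is at most the least first Betti number~$b_1(L)$ of a Seifert surface. For closures of positive braids, there is also a linear bound in the opposite direction\footnote{Our sign convention gives positive links positive signature.}. After work of Rudolph and Stoimenow on the positivity and growth of the signature~\cite{Rudolph,Stoimenow}, Feller established such a bound with slope~$\frac1{100}$ and conjectured that the best slope is~$\frac12$~\cite{Feller1}. Baader, Dehornoy and Liechti obtained the slope~$\frac1{24}$ for all positive links~\cite{BDL}. For positive braids, Feller reached~$\frac18$~\cite{Feller2}, and Greene and Liechti proved that~$\sigma(L)\ge \frac14 b_1(L)+\frac12$ unless~$L$ is an unlink~\cite{GL}, the best bound to date. In a recent preprint, Stanggassinger reports computer calculations that disprove Feller's conjecture~\cite{Stang}, which leaves the optimal slope unknown.
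\smallskip

Our main result raises the lower bound.

\begin{thm}
\label{main_thm}
If~$L$ is the closure of a positive braid and is not an unlink, then
\[
\sigma(L)\ge \frac{2}{7}\,b_1(L)+\frac37 .
\]
\end{thm}

One ingredient is a second bound, which is stronger for braids that are long compared with their number of strands.

\begin{thm}
\label{third_thm}
If~$L$ is the closure of a positive braid of length~$\ell$ on~$n+1$ strands, then
\[
\sigma(L)\ge \frac{\ell}{3}-n .
\]
In particular, the homogenised signature~$\lim_{m\to\infty}\sigma(\beta^m)/m$ of a positive braid~$\beta$ is at least one-third of its length.
\end{thm}

To prove Theorem~\ref{third_thm}, we add an imaginary part to the Seifert form and bound the growth of the argument of its determinant along the braid. This is a matrix version of the angle function behind the Maslov index, whose relation to signatures of braids goes back to Gambaudo and Ghys~\cite{GG}. Theorem~\ref{main_thm} combines this estimate with two estimates for a Goeritz form. The first comes from colouring the faces of the diagram, an idea from~\cite{BDL}. The second refines the method of~\cite{GL}, from which we take the choice of an extremal braid word, the restriction to alternate columns, and a bound for tridiagonal matrices.
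\smallskip

As in~\cite{GL}, the signature bound for the topological four-genus~\cite{KT} and for the number of unimodular zeroes of the Alexander polynomial~\cite{GilmLiv,Lie16} gives two applications.

\begin{cor}
The topological four-genus of a nontrivial positive braid knot exceeds two-sevenths of its Seifert genus.
\end{cor}

\begin{cor}
For a nontrivial, nonsplit positive braid link, the unit circle contains more than two-sevenths of the zeroes of the Alexander polynomial.
\end{cor}

\emph{Organisation}. Section~\ref{s: background} describes the Seifert and Goeritz forms of a positive braid. Section~\ref{s: phase} develops the estimate for complex symmetric matrices and proves Theorem~\ref{third_thm}. Section~\ref{s: proof} proves Theorem~\ref{main_thm}, and Section~\ref{s: discussion} discusses the remaining gap.

\section{Background}
\label{s: background}

\subsection{Diagram combinatorics}
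Let~$\beta=\sigma_{i_1}\cdots\sigma_{i_\ell}$ be a positive word in the generators~$\sigma_1,\dots,\sigma_n$ of~$B_{n+1}$, with closure~$L$. Both~$\sigma$ and~$b_1$ are additive under split union, so we assume that every generator occurs in~$\beta$. Seifert's algorithm then yields a fibre surface~\cite{Stallings}, and~$b_1=b_1(L)=\ell-n$.
\smallskip

The faces of the closed braid diagram that lie between cyclically consecutive crossings~$\sigma_i$ form the $i$-th \emph{column}. For such a face~$v$, let~$e(v)$ be the number of crossings~$\sigma_{i\pm1}$ on its boundary, so that~$v$ has~$e(v)+2$ sides. Suppose that~$\sigma_i$ occurs at least twice and~$e(v)=1$. After a cyclic permutation and commutations, the crossings of~$v$ form a subword~$\sigma_i\sigma_{i\pm1}\sigma_i$. We \emph{flip}~$v$ by replacing this subword with~$\sigma_{i\pm1}\sigma_i\sigma_{i\pm1}$.

\subsection{The Seifert form}
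The first real homology of the fibre surface is the space of \emph{flows}: vectors~$a\in\mathbb R^\ell$ with~$\sum_{t:\,i_t=i}a_t=0$ for each~$i$. The symmetrised Seifert form is
\begin{equation}
\label{e: seifert}
S(a)=\sum_t a_t^2+\sum_{s<t}\varepsilon(i_t-i_s)\,a_sa_t ,
\end{equation}
where~$\varepsilon(\pm1)=\pm1$ and~$\varepsilon=0$ otherwise. Indeed, on the basis given by pairs of consecutive crossings of equal index, \eqref{e: seifert} is the usual matrix~\cite{Collins}. It has~$2$ on the diagonal, $-1$ for two pairs that share a crossing, and~$\pm1$ for interlaced pairs of adjacent indices, with the sign determined by which pair begins first.
\smallskip

Let~$q=q(\beta)$ be the negative index of~$S$ and~$\nu$ its nullity. Then
\begin{equation}
\label{e: sigma}
\sigma(L)=b_1-2q-\nu ,
\end{equation}
so~$q$ is unchanged by braid relations and cyclic permutations. We will use the following standard fact twice.
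\begin{itemize}
\item[($\ast$)] If a symmetric form is extended by one vector that is not orthogonal to its radical, then the positive and negative indices each rise by one, and the nullity drops by one.
\end{itemize}

\begin{lem}
\label{q_lem}
\begin{enumerate}
\item[(i)] For~$m\ge1$, we have~$q(\beta^m)\ge m\,q(\beta)$.
\item[(ii)] If~$\sigma_i$ occurs only once, then~$q$ and~$b_1$ are the sums of their values on the subwords of indices less than~$i$ and greater than~$i$.
\item[(iii)] There is a positive word of length~$\ell+\nu$ in the same generators whose negative index is~$q+\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Flows supported on different copies of~$\beta$ in~$\beta^m$ are orthogonal, which gives~(i). In~(ii), every flow vanishes at the letter~$\sigma_i$, so~$S$ splits. For~(iii), let~$a$ lie in the radical of~$S$, with~$a_t\ne0$, and double the $t$-th letter. The new flow that equals~$1$ on that letter and~$-1$ on its copy pairs with~$a$ to give~$a_t$. Now apply~($\ast$), and repeat~$\nu$ times.
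\end{proof}

\subsection{The Goeritz form}
Let~$\cV$ be the set of faces in the~$k=\lfloor n/2\rfloor$ even columns. These are the vertices of a graph~$\Gamma$ in an annulus about the braid axis. Each crossing of even index gives a \emph{vertical} edge between the faces below and above it, so that each even column is an essential cycle. Each crossing of odd index gives a \emph{horizontal} edge between the faces to its left and right. If that index is~$1$ or~$n$, the edge has only one end in~$\cV$. For~$x\in\mathbb R^{\cV}$, put
\[
M(x)=\sum_{uv \text{ vertical}}(x_u-x_v)^2-\sum_{uv\text{ horizontal}}(x_u-x_v)^2 ,
\]
where~$x=0$ at a missing end. This is a restriction of the Goeritz form of a chessboard surface. For any real symmetric form, we let~$p$ denote the largest dimension of a positive semidefinite subspace.

\begin{lem}
\label{goeritz_lem}
We have~$q\le |\cV|-p(M)-k$.
\end{lem}

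\begin{proof}
Given a flow~$a$ and a constant~$c_i$ for each even~$i$, define~$x\in\mathbb R^{\cV}$ on column~$i$ as~$c_i$ plus the partial sums of~$a$ over the letters~$\sigma_i$. For a letter~$t$ of odd index, let~$b_t$ be the value of~$x$ to its left minus the value to its right. Since~$a$ sums to zero in each column, \eqref{e: seifert} becomes
\[
S(a)=\sum_{i_t\text{ even}}a_t^2+\sum_{i_t\text{ odd}}(a_t^2+2a_tb_t)=M(x)+\sum_{i_t\text{ odd}}(a_t+b_t)^2 .
\]
Let~$a$ range over a negative definite subspace of dimension~$q$. If~$a\neq0$, then~$M(x)\le S(a)<0$. If~$a=0$ and some~$c_i\ne0$, then~$M(x)=-\sum b_t^2<0$. Hence~$M$ has negative index at least~$q+k$.
\end{proof}

\section{A phase bound for complex symmetric matrices}
\label{s: phase}

\subsection{Phases}
Let~$Z=X+\ii Y$ be invertible, where~$X$ and~$Y$ are real symmetric and~$Y\ge0$. The eigenvalues of~$Z$ have arguments in~$[0,\pi]$. We call the sum of these arguments the \emph{phase}~$\Phi(Z)$. It is a continuous branch of~$\arg\det Z$.

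\begin{lem}
\label{phase_lem}
If~$X$ is negative definite on a $q$-dimensional subspace of~$\ker Y$, then~$\Phi(Z)\ge\pi q$.
\end{lem}

\begin{proof}
For~$Y>0$, we have~$\Phi(Z)=\sum\operatorname{arccot}\lambda_j$, where the~$\lambda_j$ are the eigenvalues of~$Y^{-1/2}XY^{-1/2}$ and~$\operatorname{arccot}$ takes values in~$(0,\pi)$. Indeed, both sides are continuous arguments of~$\det Z$ on a convex set, and they agree at~$\ii I$. Apply this to~$Z+\ii\eta I$. As~$\eta\to0^+$, at least~$q$ of the~$\lambda_j$ tend to~$-\infty$.
\end{proof}

\begin{lem}
\label{contraction_lem}
Let~$V$ be a complex matrix and~$\Lambda$ a real invertible matrix such that~$Z=\Lambda+\frac\ii2V^*V$ is symmetric. Let~$s_j$ be the singular values of~$B=\frac12V\Lambda^{-1}V^T$. Then~$Z$ is invertible, the singular values of~$R=\frac12VZ^{-1}V^T$ are~$s_j/(1+s_j^2)^{1/2}$, and~$U=\frac12\overline VZ^{-1}V^*$ has norm less than one.
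\end{lem}

\begin{proof}
Put~$W=V^*V$ and~$A=I+\frac\ii2V\Lambda^{-1}V^*$. Symmetry of~$Z$ means that~$\Lambda^T-\Lambda=\frac\ii2(W-\overline W)$. Therefore
\[
AA^*=I+V\Lambda^{-1}\left(\tfrac\ii2(\Lambda^T-\Lambda)+\tfrac14W\right)\Lambda^{-T}V^*=I+BB^* .
\]
Hence~$\det Z=\det\Lambda\det A\ne0$. From~$AV=V\Lambda^{-1}Z$ we get~$R=A^{-1}B$, so~$RR^*=I-(A^*A)^{-1}$. This gives the singular values of~$R$. For~$U$, apply the same result to~$\overline V$ and~$\Lambda^T$, which define the same matrix~$Z$.
\end{proof}

\subsection{The cost of a word}
Choose vectors~$\xi_1,\dots,\xi_n\in\mathbb C^n$ with
\[
\xi_j^*\xi_l=\frac2\pi\int_0^\pi e^{\ii(j-l)\theta}\sin\theta\,d\theta=
\begin{cases}
\dfrac{4}{\pi(1-(j-l)^2)} & \text{if } j-l \text{ is even},\\[2mm]
\ii\,\varepsilon(j-l) & \text{if } j-l \text{ is odd}.
\end{cases}
\]
They exist because the integral defines a positive semidefinite matrix. For any positive word~$w=\sigma_{i_1}\cdots\sigma_{i_m}$, let~$V$ have columns~$\xi_{i_1},\dots,\xi_{i_m}$, and put~$W=V^*V$. Let~$Z_w$ be the symmetric matrix that agrees with~$I+\frac\ii2W$ on and above the diagonal. Then~$\Lambda=Z_w-\frac\ii2W$ is real, lower triangular and unipotent, so Lemma~\ref{contraction_lem} applies. Moreover,~$\operatorname{Im}Z_w=\frac12\operatorname{Re}W\ge0$. Define the \emph{cost} of~$w$ by
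\[
c(w)=\Phi(Z_w)+\sum_j\arctan s_j .
\]

\begin{prop}
\label{cost_prop}
If~$\beta=w_1\cdots w_r$, then~$\pi q(\beta)\le c(w_1)+\dots+c(w_r)$.
\end{prop}

\begin{proof}
The real part of~$Z_\beta$ is the form~\eqref{e: seifert}, and every flow lies in the kernel of its imaginary part. Lemma~\ref{phase_lem} gives~$\pi q\le\Phi(Z_\beta)$. It remains to show that~$\Phi(Z_{ww'})\le\Phi(Z_w)+c(w')$ for any two words.

The upper right block of~$Z_{ww'}$ is~$\frac\ii2V^*V'$, where primes refer to~$w'$. Taking a Schur complement gives
\[
\det Z_{ww'}=\det Z_w\det\left(Z_{w'}+\tfrac12V'^{\,T}UV'\right)=\det Z_w\det Z_{w'}\det(I+R'U).
\]
The eigenvalues~$\mu_j$ of~$R'U$ lie in the open unit disc. All of this remains true if the vectors~$\xi_j$ are scaled by a factor in~$[0,1]$. By continuity in that factor,
\[
\Phi(Z_{ww'})-\Phi(Z_w)-\Phi(Z_{w'})=\sum_j\operatorname{Arg}(1+\mu_j)\le\sum_j\arcsin|\mu_j| .
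\]
The function~$t\mapsto\arcsin e^t$ is increasing and convex. By Weyl's majorant theorem~\cite[Theorem~II.3.6]{Bhatia}, the last sum therefore does not decrease when the~$|\mu_j|$ are replaced by the singular values of~$R'U$. These are at most those of~$R'$, whose arcsines are~$\arctan s'_j$.
\end{proof}

From now on we measure angles in degrees. The \emph{excess} of a word of length~$m$ is~$c(w)-60m$. A \emph{power} is a word~$\sigma_i^m$ with~$m\ge2$. A \emph{run} is a word~$\sigma_i\sigma_{i+1}\cdots\sigma_j$ or its reverse.

\begin{lem}
\label{table_lem}
Every power has excess at most~$-16$. Runs of lengths~$1,2,3,4,5$ have excess at most~$5.2,\ 5.2,\ -1,\ -10,\ -20$, respectively.
\end{lem}

\begin{proof}
For~$\sigma_i^m$, we have~$\Lambda=I$ and~$W$ has rank one, so the cost is~$2\arctan(2m/\pi)$. This is less than~$104$ for~$m=2$, less than~$125$ for~$m=3$, and always less than~$180$.

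The matrices of a run and its reverse are conjugate by~$\operatorname{diag}((-1)^t)$, so we consider an ascending run of length~$m$. Here~$\Lambda$ has ones on the diagonal and subdiagonal and zeroes elsewhere. If~$E$ is the permutation matrix that reverses the order of the coordinates, then~$\overline W=EWE$ and~$\Lambda^T=E\Lambda E$. The nonzero numbers~$s_j^2$ are therefore the nonzero eigenvalues of
\[
\tfrac14\Lambda^{-1}\overline W\Lambda^{-T}W=\left(\tfrac12\Lambda^{-1}EW\right)^2 .
\]
To five decimals, the characteristic polynomials of~$\Lambda^{-1}EW$ are
\begin{align*}
&u-1.27324,\\
&u^2+1.27324u-0.62114,\\
&u^3-1.69765u^2-0.52177u+0.13710,\\
&u^4+1.69765u^3-0.96278u^2-0.08703u+0.01437,\\
&u^5-1.95230u^4-0.89224u^3+0.24302u^2+0.00642u-0.00073,
\end{align*}
and the~$s_j$ are half the absolute values of their roots. Since~$\operatorname{Re}Z_w$ is positive definite, the phase lies between~$0$ and~$90m$. Together with~$\det Z_w$, this determines it. The resulting values are as follows.
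\begin{center}\small
\begin{tabular}{c|r|r|l|r}
$m$ & $\det Z_w$ & $\Phi$ & roots & cost\\ \hline
1 & $1.0000+0.6366\ii$ & $32.48$ & $1.273$ & $64.96$\\
2 & $0.3447+1.2732\ii$ & $74.85$ & $-1.650,\ 0.377$ & $125.03$\\
3 & $-0.6708+1.2561\ii$ & $118.10$ & $1.931,\ -0.408,\ 0.174$ & $178.60$\\
4 & $-1.4378+0.4620\ii$ & $162.19$ & $-2.129,\ 0.493,\ -0.152,\ 0.090$ & $229.75$\\
5 & $-1.4181-0.7064\ii$ & $206.48$ & $2.294,\ -0.532,\ 0.205,\ -0.062,\ 0.047$ & $279.29$
\end{tabular}
\end{center}
Each stated bound holds with a margin of more than~$0.1$.
\end{proof}

Let~$g(m)$ be the least total excess of a subdivision of a run of length~$m\ge0$ into runs. Every~$m\ge3$ is a sum of threes, fours and fives, so~$g(m)\le5.2$ for all~$m$ and~$g(m)\le-1$ for~$m\ge3$. Cutting off runs of length five gives
\begin{equation}
\label{e: g}
g(m)+3.5m\le12.2 \ \text{ for all } m,\qquad g(m)+3.5m\le 9.7\ \text{ for } m\ne2 .
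\end{equation}

\subsection{Subdividing a braid}

\begin{prop}
\label{third_prop}
Every positive word satisfies~$3q\le\ell$.
\end{prop}

\begin{proof}
We write the braid as a product of runs and powers of total excess at most~$3.5(n+1)$. Proposition~\ref{cost_prop} then gives~$180q\le60\ell+3.5(n+1)$. Applying this to~$\beta^m$ and letting~$m\to\infty$ proves the claim, by Lemma~\ref{q_lem}(i).
\smallskip

\emph{Staircases.} Take the lexicographically least positive word for the braid. Cut it into \emph{staircases}: maximal subwords in which each index equals the preceding index or is one less. A staircase consists of maximal powers and of descending runs between them. Call it \emph{bare} if it contains no power. Its \emph{head} is the possibly empty run before its first power, or the whole staircase if it is bare. A head is \emph{short} if it has length one or two.

Let~$t_j$ be the first index of the $j$-th staircase. Let~$u_j$ be the index of its last power, with~$u_j=t_j$ if it is bare. We claim that~$t_{j+1}>u_j$. The $j$-th staircase ends in a run~$D=\sigma_{u_j}\cdots\sigma_b$. The next index~$t$ is neither~$b$ nor~$b-1$, by maximality. If~$t\le b-2$, a commutation gives a smaller word. If~$b<t\le u_j$, so does the relation~$D\sigma_t=\sigma_{t-1}D$. This proves the claim.
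\smallskip

\emph{Short heads.} Link a staircase to the next one if the first is bare, both have short heads, and~$t_{j+1}=u_j+1$. This partitions the staircases with short heads into \emph{chains}. Three consecutive heads in a chain have the form
\[
\sigma_t[\sigma_{t-1}]\cdot\sigma_{t+1}[\sigma_t]\cdot\sigma_{t+2}[\sigma_{t+1}]=\sigma_t\sigma_{t+1}\sigma_{t+2}\cdot[\sigma_{t-1}][\sigma_t][\sigma_{t+1}],
\]
where bracketed letters may be absent. The right side is a run of length three followed by at most two runs, so its total excess is at most~$9.4$. At most two heads are left over after grouping a chain into triples. Hence the heads of a chain of~$N$ staircases have total excess at most~$3.5(N+1)$. We count this as~$3.5$ for each short head and a surcharge of~$3.5$ for each chain.
\smallskip

\emph{Summation.} Let~$y_j$ be the excess of the $j$-th staircase, counted in this way and without surcharges, plus~$3.5(t_j-u_j)$. For a bare staircase,~$y_j=3.5$ if it is short and~$y_j\le-1$ otherwise.

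Suppose that the staircase is not bare and that its head has length~$m_0$. A run of length~$m\ge0$ between two powers adds~$m+1$ to~$t_j-u_j$. Together with the power after it, it thus contributes at most~$g(m)+3.5(m+1)-16<0$ to~$y_j$. The first power and the final run contribute at most~$-10.8$. The head contributes~$3.5+3.5m_0\le10.5$ if it is short, and at most~$9.7$ otherwise, by~\eqref{e: g}. Thus~$y_j\le0$ for every staircase that is not both bare and short.

If a chain starts at the staircase~$j+1$, then either~$y_j\le0$ or~$t_{j+1}-u_j\ge2$. In all cases,~$y_j$ plus the surcharge of a chain starting at~$j+1$, if there is one, is at most~$3.5(t_{j+1}-u_j)$. With~$r$ staircases in all, the total excess is therefore at most
\[
7+3.5\sum_{j<r}(t_{j+1}-u_j)-3.5\sum_{j\le r}(t_j-u_j)=7+3.5(u_r-t_1)\le3.5(n+1). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{third_thm}]
Proposition~\ref{third_prop} and Lemma~\ref{q_lem}(iii) give~$3(q+\nu)\le\ell+\nu$. Hence~$2q+\nu\le\frac23\ell$, and the theorem follows from~\eqref{e: sigma}.
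\end{proof}

\section{Proof of Theorem~\ref{main_thm}}
\label{s: proof}

\subsection{Preliminaries}
We will show that
\begin{equation}
\label{e: goal}
14q\le5b_1-3\qquad\text{whenever } b_1\ge1 .
\end{equation}
Suppose otherwise. Choose a counterexample~$\beta$ with~$n$ minimal and, subject to that, with the fewest letters of even index. Then~$n\ge2$, since~$S$ is positive definite for~$n=1$. By Lemma~\ref{q_lem}(ii), every counterexample with this value of~$n$ uses each generator at least twice. In particular, this holds for all words obtained from~$\beta$ by flips.

\begin{lem}
\label{face_lem}
No face in~$\cV$ has three sides. No three-sided face in an odd column has, across its sides, three distinct four-sided faces in~$\cV$.
\end{lem}

\begin{proof}
Flipping a face in~$\cV$ lowers the number of letters of even index, which proves the first statement. For the second, call the three faces~$v,a,b$, with~$a$ and~$b$ in the same column. Flipping the three-sided face adds one letter of even index and makes~$v$, $a$ and~$b$ three-sided. The faces~$v$ and~$a$ then share no crossing, so we may flip first~$v$ and then~$a$. In total, we have removed one letter of even index.
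\end{proof}

Next we remove the bigons, that is, the faces in~$\cV$ with~$e=0$. Every column contains a face that is not a bigon. Consider a maximal string of~$r\ge1$ bigons in a column, lying between faces~$u$ and~$u'$. It spans a positive definite subspace for~$M$. Passing to the orthogonal complement replaces its~$r+1$ vertical terms by
\[
\tfrac1{r+1}(x_u-x_{u'})^2\ \ge\ (x_u-x_{u'})^2-r\,(x_u^2+x_{u'}^2).
\]
We therefore replace the string by one vertical edge and raise~$e(u)$ and~$e(u')$ by~$r$. If~$u=u'$, the column shrinks to one vertex. We then add no edge and raise~$e(u)$ by~$2r$; the diagonal entry~$-e(u)$ is at least~$2-(e(u)+2r)$.

Doing this for every string leaves a vertex set~$\cV'$, values~$e'(v)\ge2$, and a form~$M'$. Its diagonal entries are~$2-e'(v)$, and each vertical or horizontal edge contributes~$-1$ or~$+1$, respectively, off the diagonal. Each of the~$k$ columns of~$\cV'$ is a cycle or a single vertex with~$e'\ge4$. If there were~$f$ bigons, then
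\begin{equation}
\label{e: bigons}
p(M)\ge f+p(M'),\qquad \sum_{v\in\cV}(7-2e(v))=11f+\sum_{v\in\cV'}(7-2e'(v)).
\end{equation}
We call a vertex with~$e'=2$ a \emph{square}. It is a four-sided face, and its diagonal entry in~$M'$ is zero.

\subsection{Colouring the squares}
We use the Gr\"unbaum--Aksionov theorem: a planar graph with at most three triangles is $3$-colourable~\cite{Grunbaum,Aksionov}.

\begin{prop}
\label{colour_prop}
The number of squares is at most~$3p(M')$.
\end{prop}

\begin{proof}
The form~$M'$ vanishes on the span of pairwise nonadjacent squares. It thus suffices to $3$-colour the graph induced on the squares, which is a subgraph of~$\Gamma$. If this is impossible, take a minimal subgraph~$H$ that is not $3$-colourable. It has no separating triangle, so each of its triangles bounds a face of~$H$ in the sphere. There are at least four triangles, and at most two of these faces contain a boundary circle of the annulus. Hence some triangle~$T$ is null-homotopic in the annulus.

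The triangle~$T$ is not a column, so it consists of a vertical edge~$ab$ and horizontal edges~$va$ and~$vb$. These are the only horizontal edges at~$v$. Between them, along~$v$, lies a face of the diagram in an odd column. It is surrounded by~$va$, $vb$ and a path from~$a$ to~$b$ in their column. This path is homotopic to the edge~$ab$, because~$T$ is null-homotopic, so it equals that edge. The face therefore has three sides, contradicting Lemma~\ref{face_lem}.
\end{proof}

\subsection{Columns}
In this subsection, columns are those of~$\cV'$, and two of them are \emph{adjacent} if their indices differ by two. Give each vertex the weight~$w(v)=4-e'(v)\le2$, and extend~$w$ additively to sets. For a set~$X$ of vertices, write~$p(X)$ for the value of~$p$ on the restriction of~$M'$ to~$X$.

Greene and Liechti proved the following~\cite[Section~3]{GL}. Let a symmetric tridiagonal integer matrix have ones next to the diagonal, and let~$\tau$ be the sum of its negative diagonal entries. Then its signature is at least~$\frac12(\tau-1)$. In our notation, this says that
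\begin{equation}
\label{e: path}
4p(I)\ge w(I)-1
\end{equation}
for every path~$I$ with integer weights at most~$2$. For a column~$C$ and~$X\subset C$, put
\[
\delta(C,X)=w(C)-4p(C\setminus X),\qquad \delta(C)=\delta(C,\emptyset),\qquad h(C)=\sum_{v\in C}\max(e'(v)-3,0).
\]
Note that~$\delta(C,X)-\delta(C)$ is a nonnegative multiple of four.

\begin{lem}
\label{column_lem}
\begin{enumerate}
\item[(i)] If~$X\neq\emptyset$, then~$\delta(C,X)\le w(X)+|X|$.
\item[(ii)] If~$\delta(C)\ge0$ and~$|X|=1$, then~$\delta(C,X)=\delta(C)$.
\item[(iii)] If~$h(C)=0$ and~$C$ has no square, then either~$\delta(C)<0$, or~$|C|=4$ and~$p(C)=1$.
\item[(iv)] We have~$\delta(C)\le2$. If equality holds, then~$h(C)=0$, the column contains a square, and~$\delta(C,X)=2$ whenever~$|X|\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
The set~$C\setminus X$ consists of at most~$|X|$ paths, so~(i) follows from~\eqref{e: path}. For~$|X|=1$ it gives~$\delta(C,X)\le3$, which implies~(ii).

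In~(iii), the column is a cycle of length~$m\geq2$ with all weights equal to one. The eigenvalues are~$-1-2\cos(2\pi j/m)$, so~$p(C)$ is the number of integers in~$[m/3,2m/3]$. This exceeds~$m/4$ unless~$m=4$.

For~(iv), a vertex of weight one gives~$\delta(C)\le2$ by~(i), and a vertex of smaller weight gives~$\delta(C)\le1$. If all vertices are squares, then~$\lfloor|C|/2\rfloor$ of them are pairwise nonadjacent, and again~$\delta(C)\le2$. Now let~$\delta(C)=2$. Then~$h(C)=0$, and~$C$ contains a square by~(iii). Suppose that~$\delta(C,X)\ge6$ for some~$X=\{a,b\}$. By the proof of~(i), both~$a$ and~$b$ are squares, and~$C\setminus X$ consists of two nonempty paths that attain equality in~\eqref{e: path}.

Let~$T$ be the matrix of one of these paths. By~\eqref{e: path}, appending a vertex with diagonal entry~$-1$ at either end raises~$p$. A nonzero vector in~$\ker T$ is nonzero at both ends, so~($\ast$) shows that~$T$ is invertible. It follows that the first and last diagonal entries of~$T^{-1}$ are at most~$-1$. The corner entry of~$T^{-1}$ has absolute value~$1/|\det T|\le1$. Hence each path contributes a positive semidefinite matrix to the Schur complement on~$\{a,b\}$. Thus~$p(C)=p(C\setminus X)+2$, so~$\delta(C)=-2$, a contradiction.
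\end{proof}

Call a column \emph{bad} if~$\delta(C)=2$ and \emph{rich} if~$\delta(C)-h(C)\le-1$. Call a square \emph{free} if deleting its horizontal neighbours from their columns does not lower the value of~$p$ on any column.

\begin{lem}
\label{bad_lem}
Every bad column~$C$ has one of the following properties.
\begin{enumerate}
\item It contains a free square.
\item It is adjacent to a column that is not bad and contains a free square.
\item It is adjacent to a rich column, or is separated from one by a single column that is not bad.
\item It contains a square with two horizontal neighbours in one column~$C'$, and~$\delta(C')=h(C')=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that (1)--(3) fail, and let~$v$ be a square in~$C$. The adjacent columns are not rich, so Lemma~\ref{column_lem}(ii) applies to them. As~$v$ is not free, it must have two neighbours~$a\neq b$ in one column~$C'$, with~$\delta(C',\{a,b\})\ge\delta(C')+4$. By Lemma~\ref{column_lem}(iv), the column~$C'$ is not bad.

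Suppose that~$a$ is a square. Besides~$v$, it has at most one horizontal neighbour. That neighbour lies in the bad column~$C$ or in the column beyond~$C'$, which is not rich. By Lemma~\ref{column_lem}(ii) and~(iv), the square~$a$ is free, so~(2) holds, contrary to our assumption. Thus~$a$ is not a square, and neither is~$b$. Lemma~\ref{column_lem}(i) gives~$\delta(C',\{a,b\})\le4$, so~$\delta(C')\le0$. Since~$C'$ is not rich,~(4) holds.
\end{proof}

\begin{prop}
\label{column_prop}
We have~$8p(M')\ge\sum_C\bigl(w(C)-h(C)\bigr)-k$.
\end{prop}

\begin{proof}
Colour the columns alternately with two colours. Columns of the same colour are orthogonal, so each colour gives a positive semidefinite subspace. The two dimensions add up to~$\sum_Cp(C)$. We will enlarge these subspaces by a total dimension~$N$ such that
\begin{equation}
\label{e: charge}
\sum_C\bigl(\delta(C)-h(C)-1\bigr)\le4N .
\end{equation}
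Then~$8p(M')\ge4\sum_Cp(C)+4N$ gives the proposition.

A bad column contributes~$1$ to the sum in~\eqref{e: charge}, and every other column contributes at most~$0$. Assign each bad column to a column provided by the first property in Lemma~\ref{bad_lem} that it has. Under~(1), it is assigned to itself.

A column receives at most two bad columns under~(1) and~(2). Among the columns that receive any in this way, select at least half, with no two separated by exactly one column. Add one free square from each selected column to the subspace of the opposite colour, and delete its horizontal neighbours there. No column is affected by two such deletions, so each square raises the dimension by one. These squares account for all bad columns assigned under~(1) and~(2).

A rich column contributes at most~$-2$. Under~(3), it receives at most one bad column from each side, so it compensates for them.

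A column~$C'$ as in~(4) contributes~$-1$, which suffices if it receives only one bad column. Suppose that it receives both adjacent columns. Any square in~$C'$ would be free by Lemma~\ref{column_lem}(iv), and then~(2) would have applied. So~$C'$ has no square, and~$p(C')=1$ by Lemma~\ref{column_lem}(iii). Discard~$C'$ from its subspace and add the two squares provided by~(4). This raises the dimension by one. It does not interfere with the other changes: these two squares have no horizontal neighbours outside~$C'$, and their columns contain no free square and are assigned only to~$C'$. This proves~\eqref{e: charge}.
\end{proof}

\subsection{The combined signature bound}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
The number~$w(v)-\max(e'(v)-3,0)$ equals~$7-2e'(v)$ if~$v$ is not a square, and is one less if it is. Adding Propositions~\ref{colour_prop} and~\ref{column_prop} and using~\eqref{e: bigons}, we obtain
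\[
11p(M)\ge\sum_{v\in\cV}(7-2e(v))-k .
\]
Lemma~\ref{goeritz_lem} turns this into
\[
11q\le4|\cV|+2\sum_{v\in\cV}e(v)-10k .
\]
There are~$|\cV|$ letters of even index. A letter of odd index contributes two to~$\sum e(v)$, except that~$\sigma_1$ and, for odd~$n$, also~$\sigma_n$ contribute one. Each generator occurs at least twice. Hence the right side is at most~$4\ell-4-5n$ for even~$n$, and at most~$4\ell-8-5(n-1)$ for odd~$n$. In both cases,
\[
11q\le4\ell-5n-3 .
\]
Adding the inequality~$3q\le\ell$ of Proposition~\ref{third_prop} gives~$14q\le5b_1-3$. So~$\beta$ is not a counterexample, and~\eqref{e: goal} holds.

Finally, let~$\beta$ be any positive word with~$b_1\ge1$. Applying~\eqref{e: goal} to the word in Lemma~\ref{q_lem}(iii) gives~$14(q+\nu)\le5(b_1+\nu)-3$. Therefore~$7(2q+\nu)\le5b_1-3$, and~\eqref{e: sigma} yields~$7\sigma(L)\ge2b_1+3$.
\end{proof}

\section{Discussion}
\label{s: discussion}

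We have not determined the optimal slope. According to the calculations in~\cite{Stang}, the seventh power of the six-strand word called K73 there closes to a knot with~$\sigma=230$ and~$b_1=506$. Granting these, the infimum of~$\sigma/b_1$ over nontrivial positive braid links lies between~$\frac27$ and~$\frac5{11}$.
\smallskip

Theorem~\ref{third_thm} can be written as~$\sigma\ge\frac13b_1-\frac23n$, and it is stronger than Theorem~\ref{main_thm} once~$\ell>15n+9$. We do not know whether the term~$\frac23n$ can be removed. It arises because Proposition~\ref{cost_prop} charges for every crossing, whereas~$b_1$ omits one crossing from each column. The estimates of Section~\ref{s: proof} recover enough in each column to give the slope~$\frac27$, and any further gain per column would raise that slope.
\smallskip

Slopes above~$\frac13$ meet a further obstacle. The closure of~$(\sigma_1\cdots\sigma_n\sigma_n\cdots\sigma_1)^2$ has~$b_1=3n$ and~$\nu=n-1$; see~\cite[Section~5]{GL}. An upper bound on~$q$ that survives small perturbations of the Seifert form also bounds~$q+\nu$, so it cannot be smaller than~$\frac13b_1-1$ on these links. A larger slope therefore requires an argument that distinguishes null vectors from slightly negative ones.

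\end{document}
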